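\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Optimal Large Alphabet Compression and Prediction with Unknown Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies sequential coding and prediction on an alphabet of size $m$, in competition with all i.i.d.\ distributions, when the string length $n$ is unknown. We construct one strategy whose regret is within $\frac12\log(5\min\{m,n\})$ bits of the minimax level at every $n$. For all $m$ and $n$, this is less than the regret of the tilted Poisson code of Yang and Barron tuned to the true length. The smallest excess attainable at all lengths simultaneously is $\frac12\log m+\log\kappa+o(1)$, with an explicit constant $\kappa\approx0.15$. It can be approached with a number of operations per symbol polynomial in $m$. We also find the optimal excess when $n$ is known to lie in an interval, and we characterize all attainable regret sequences up to an absolute constant.
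\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{predictor} of words, characters or other data from a large alphabet is seldom told when the data will end. The strategy with the least worst-case regret needs exactly this information. Standard strategies that do without it can lose a number of bits proportional to the alphabet size. Here we determine how much has to be lost.

Let $\A$ be an alphabet of size $m\ge2$, and let $N_1,\ldots,N_m$ be the counts of a string $x\in\A^n$. The largest probability that an i.i.d.\ source gives to $x$ is $\hat P(x)=\prod_j(N_j/n)^{N_j}$, where $0^0=1$. A \emph{strategy} $Q$ gives a distribution for the next symbol after every finite string. Its regret at length $n$ is
$$R_n(Q)=\max_{x\in\A^n}\log\frac{\hat P(x)}{Q(x)},$$
with $\log$ in base $2$. For one fixed $n$, the minimum is attained by the normalized maximum likelihood (NML) distribution \cite{sh}
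$$p_n(x)=\frac1{Z_n}\prod_jN_j^{N_j},\qquad Z_n=\sum_{x\in\A^n}\prod_jN_j^{N_j},$$
and equals $R^*_{m,n}=\log(Z_n/n^n)$. The distributions $p_n$ are not marginals of one process. We therefore study the \emph{excess regret} of $Q$ and the \emph{price} of a set $I$ of possible lengths,
$$\rho_n(Q)=R_n(Q)-R^*_{m,n}=\max_{x\in\A^n}\log\frac{p_n(x)}{Q(x)},\qquad \Pi_m(I)=\inf_Q\sup_{n\in I}\rho_n(Q).$$
We write $\Pi_m$ when $I$ contains all positive integers.

Yang and Barron \cite{yb} code the counts independently, using the Stirling ratio $M(i)=i^ie^{-i}/i!$ tilted by $e^{-ai}$ and normalized by a constant $C_a$. With $a$ tuned to $n$, their regret against the Poisson family is
$$R_{m,n}=\min_{a>0}\,(an\log e+m\log C_a).$$
Their main theorem estimates $R_{m,n}$ when $m=o(n)$, $n=bm$ and $n=o(m)$. Against i.i.d.\ sources, the regret of their code is $R_{m,n}+\log(1/M(n))$, which exceeds $R_{m,n}+\frac12\log2\pi n$. For unknown $n$ they mix over $a$, at an estimated further cost of $\frac32\log m+2\log C_a$ bits.

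The case of known length is well understood. Xie and Barron \cite{xb} treated fixed $m$. Orlitsky and Santhanam \cite{os} and, more precisely, Szpankowski and Weinberger \cite{sw} evaluated $R^*_{m,n}$ in the three regimes above. Efficient NML computations appear in \cite{km} and in the journal version of \cite{yb}. Less is known for unknown length. The excess of the Krichevsky--Trofimov rule \cite{kt} tends to $(m-1)/2$ bits \cite{xb}, and mixing the $p_n$ over $n$ gives $\log n+O(\log\log n)$. Watanabe and Roos \cite{wr} proved that no strategy independent of the length is asymptotically minimax. Hutter \cite{hu} gave a sequential rule with data-dependent bounds suited to sparse strings. The cost of an unknown horizon has also been studied for prediction with experts \cite{ls,hl} and for sequential testing \cite{co}. We know of no earlier determination of the order of $\Pi_m$.

This paper makes three contributions. First, it improves the regret of the code in the main theorem of \cite{yb} for every $m$ and $n$, with a strategy that does not know $n$. Second, it finds the optimal excess, including the constant term, and extends the answer to intervals of lengths and to arbitrary regret sequences. Third, it shows that the optimal constant can be approached in polynomial time.

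Section II describes the model and the construction. Section III states the results, Section IV gives a numerical example, and Section V lists what remains open. The appendices contain the proofs. Throughout, $c$ and $C$ are positive absolute constants that may change between occurrences, and $u\asymp v$ means $cv\le u\le Cv$.

\section{The Poisson Model}
For $0<T<1$, put $\epsilon=1-T$ and $z=Te^{-T}$. As in \cite{sw}, we use the Lagrange inversion identities
\begin{equation}\label{lag}
\sum_{i\ge0}\frac{i^iz^i}{i!}=\frac1{1-T},\qquad [z^n]\frac{F(T)}{1-T}=[u^n]F(u)e^{nu},
\end{equation}
valid for any power series $F$. The tilted Stirling ratio distribution with $a=T-1-\ln T$ thus has $C_a=1/\epsilon$ and mass function
$$q_T(i)=\epsilon\,i^iz^i/i!=\epsilon M(i)(ez)^i.$$
Since $z\,d/dz=(T/\epsilon)\,d/dT$, a variable $N\sim q_T$ has mean $\lambda=T/\epsilon^2$ and variance $v=T(1+T)/\epsilon^4$. For real $n>0$, let
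$$T_n=\frac{2n}{m+2n+\sqrt{m^2+4mn}}$$
be the solution of $\lambda=n/m$. A subscript $n$ on a function of $T$ means evaluation at $T_n$, and we omit it when only one length is involved. Independent counts with law $q_T$, conditioned to sum to $n$, have the law of the counts under $p_n$ \cite{yb}.

For $|x|<n$, let $p_n(x)$ denote the marginal probability of $x$. We write $\E_n$, $\Var_n$ and $\Cov_n$ for moments under $p_n$, and $N_j^k$ for the counts in the first $k$ symbols. Put
$$g(i)=\frac{(i+1)^{i+1}}{i^i},\qquad W_k=\sum_jg(N_j^k),\qquad \mu_k=\E_kW_k.$$
Summing over the last symbol gives $Z_{n+1}=\mu_nZ_n$ and $p_{n+1}(x)=p_n(x)W_n(x)/\mu_n$ for $x\in\A^n$. Hence every function $F$ of the first $n$ symbols satisfies
\begin{equation}\label{cov}
\E_{n+1}F-\E_nF=\Cov_n(F,W_n)/\mu_n.
\end{equation}
The total variation distance between $p_n$ and $p_{n+1}$ on $\A^n$ is
$$\tau_n=\E_n|W_n-\mu_n|/(2\mu_n).$$

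Under $q_T$, the mean of $g(N)$ is $\bar g=e^T/\epsilon^2$, by differentiation of (\ref{lag}). Its regression coefficient on $N$ is $\beta=d\bar g/d\lambda=e^T(3-T)/(1+T)$. Define the residual and its variance by
$$h(i)=g(i)-\bar g-\beta(i-\lambda),\qquad \sigma(T)^2=\E h(N)^2.$$
The natural scale on which to compare lengths is
\begin{equation}\label{scale}
s(n)=\int_0^n\chi(u)\,du=\sqrt m\int_0^{T_n}\sigma(T)e^{-T}\frac{1+T}{1-T}\,dT,\qquad \chi(n)=\frac{\sigma_n}{\bar g_n\sqrt m}.
\end{equation}
Lemma \ref{mom} shows that $s(n)\asymp n^2m^{-3/2}$ for $n\le m$, and that $s(\infty)-s(n)\asymp m^{3/4}n^{-1/4}$ for $n\ge m$. The whole range is $s(\infty)=\kappa\sqrt{2\pi m}$, where
$$\kappa=\frac1{\sqrt{2\pi}}\int_0^1\sigma(T)e^{-T}\frac{1+T}{1-T}\,dT.$$
Rough numerical integration gives $\kappa\approx0.15$. No proof uses this value.

For weights $w_n\ge0$, let $V(w)=\inf_Q\sup_nw_n2^{\rho_n(Q)}$, so that $\Pi_m(I)=\log V(\mathbf 1_I)$. The function $V$ is monotone and homogeneous, and mixing strategies shows that it is subadditive. The next lemma applies the supermartingale majorant idea of optimal stopping \cite{sn}.

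\begin{lemma}\label{tool}
(i) Let $\mathcal F_n\subset\A^n$, and suppose that no string in $\bigcup_n\mathcal F_n$ is a proper prefix of another. Then $V(w)\ge\sum_nw_np_n(\mathcal F_n)$.

(ii) If $w$ is supported and nonincreasing on an interval $I$ with first point $n_1$, then
$$V(w)\le w_{n_1}+\sum_{n,\,n+1\in I}w_{n+1}\tau_n.$$
\end{lemma}
\begin{IEEEproof}
Part (i) follows from $\sum_nQ(\mathcal F_n)\le1$.

For (ii), first let $I=[n_1,H]$ be finite. Take functions $f_n\ge0$ on $\A^n$ with $f_H=w_Hp_H$ and $f_n\ge w_np_n-w_{n+1}p_{n+1}$ for $n_1\le n<H$. Let $f_n=0$ for other $n$. Define
\begin{equation}\label{U}
U(x)=\sum_{y\text{ with prefix }x}f_{|y|}(y),\qquad Q(j\mid x)=\frac{U(xj)}{\sum_lU(xl)},
\end{equation}
with a uniform prediction when the denominator vanishes. Then $U(x)=f_{|x|}(x)+\sum_jU(xj)$. Backward induction gives $U\ge w_np_n$ on $\A^n$ for $n\in I$, and forward induction gives $Q(x)\ge U(x)/U(\emptyset)$. Thus $V(w)\le U(\emptyset)$. The choice
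$$f_n=(w_n-w_{n+1})p_n+w_{n+1}(p_n-p_{n+1})_+$$
gives the stated bound. For infinite $I$, let $H\to\infty$ along a subsequence on which all the conditional probabilities converge.
\end{IEEEproof}

\section{Results}
\subsection{Regret}
We begin with bounds that hold for all alphabet sizes and all lengths.

\begin{thm}\label{t1}
Let $m\ge2$.

(a) For every $n\ge1$, with $T=T_n$,
$$R_{m,n}=n(T-1-\ln T)\log e-m\log(1-T),$$
$$R^*_{m,n}=R_{m,n}+\log\frac{1-T}{\sqrt{1+T}}+O(1/m),$$
where the implied constant is absolute. Also $R^*_{m,n}\le R_{m,n}+\log(1-T)$.

(b) There is one strategy $Q$ such that, for every $n\ge1$,
$$R_n(Q)\le R^*_{m,n}+\tfrac12\log(5\min\{m,n\}).$$

(c) $\Pi_m\le\log(1+0.64\sqrt m)$.
\end{thm}
\begin{IEEEproof}
Part (a) comes from a gamma integral for $Z_n$. For (b) and (c), we bound $\tau_n$ by a second difference of $\mu_n$ and $n$, and apply Lemma \ref{tool}(ii). Appendix B has the details.
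\end{IEEEproof}

\textbf{Remark 1}: By (a) and (b), the regret of $Q$ against i.i.d.\ sources is below that of the tuned code of \cite{yb} by at least
$$\frac12\log\frac{2\pi n}{5\min\{m,n\}}+\log\frac1{1-T_n}>0.$$
For $n\ge m$, the saving exceeds $\log(n/m)$. The tilted code also describes where the string ends, whereas a strategy only predicts the next symbol. In return, the tilted code needs $n$ for its tuning and for sequential prediction through conditioning, and $Q$ does not.

\textbf{Remark 2}: The formula for $R^*_{m,n}$ is the one found in \cite{sw} for $m$ proportional to $n$. Part (a) adds a remainder that is uniform over all $n$, so one expression covers the three regimes.

\subsection{The price of an unknown total count}
The order $\frac12\log m$ is necessary, and the constant term can be identified.

\begin{thm}\label{t2}
Let $I$ be the set of integers from $n_1$ to $n_2$, where $1\le n_1\le n_2\le\infty$, and put $L=s(n_2)-s(n_1)$. Uniformly in $m$ and $I$,
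$$\Pi_m(I)=\log(1+L)+O(1),$$
$$\Pi_m(I)=\log\frac L{\sqrt{2\pi}}+o(1)\quad\text{as }L\to\infty.$$
In particular, as $m\to\infty$,
$$\Pi_m=\tfrac12\log m+\log\kappa+o(1).$$
\end{thm}
\begin{IEEEproof}
A conditional central limit theorem gives $\tau_n\sim\chi(n)/\sqrt{2\pi}$, and hence the upper bound. For the lower bound, the string is stopped when $W_k$ first falls below $\mu_k$, provided that enough symbols are still unseen. See Appendices C and D.
\end{IEEEproof}

\textbf{Remark 3}: There are two transitions, at lengths $m^{3/4}$ and $m^3$. By Lemma \ref{tool}(ii) and the bounds (\ref{tail}) and (\ref{point}) below, the price tends to zero if $n_2=o(m^{3/4})$ or $n_1/m^3\to\infty$. For $m^{3/4}\ll H\ll m$, Theorem \ref{t2} and Lemma \ref{mom} give
$$\Pi_m([1,H])=\log\frac{H^2}{8\sqrt\pi\,m^{3/2}}+o(1).$$
For $m\le H\le m^3$, they give $\Pi_m([H,\infty))=\frac14\log(m^3/H)+O(1)$. The vanishing price for large $n_1$ is consistent with \cite{wr}, because the strategy depends on $n_1$.

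\subsection{Prescribed regret at each length}
One may wish to pay less at some lengths and more at others. Divide the lengths into the blocks $\mathcal B_b=\{n\ge1:b\le s(n)<b+1\}$, $b=0,1,\ldots$ The number of nonempty blocks is of order $\sqrt m$. The possible trade-offs obey a Kraft inequality with one term for each block.

\begin{thm}\label{t3}
For every $m\ge2$ and all $r_n\in[0,\infty]$, not all infinite,
$$\inf_Q\sup_n\,\{\rho_n(Q)-r_n\}=\log\sum_b\sup_{n\in\mathcal B_b}2^{-r_n}+O(1).$$
The implied constant is absolute, and empty blocks contribute zero.
\end{thm}
\begin{IEEEproof}
One strategy serves a whole block at bounded cost, while lengths in distant blocks lead to nearly disjoint sets of strings. See Appendix D.
\end{IEEEproof}

\subsection{Prediction}
The strategy (\ref{U}) involves all continuations of the observed string. A variant of it can be evaluated by convolutions. We count arithmetic operations and evaluations of elementary functions at unit cost.

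\begin{thm}\label{t4}
Fix $\eta>0$. For all sufficiently large $m$, there is a strategy with
$$\sup_n\rho_n(Q)\le\tfrac12\log m+\log\kappa+\eta$$
that uses $m^{O(1)}$ operations per symbol, however long the string is.
\end{thm}
\begin{IEEEproof}
Lengths up to $m^6$ are handled by (\ref{U}), with the positive part replaced by a majorant that factors over the symbols. Longer strings are handled by a Dirichlet mixture. See Appendix E.
\end{IEEEproof}

\section{Application}
The Chinese text considered in \cite{yb} has $m=70244$ and $n=39161$, so $T_n\approx0.285$. At this length, the worst-case excess regret of the Krichevsky--Trofimov rule is about $9600$ bits. By Theorem \ref{t1}(a), that of the tilted code tuned to $n$ is about $9.6$ bits. Theorem \ref{t1}(c) guarantees less than $7.5$ bits at this length and at every other length. The main terms of Theorem \ref{t2} put the optimum near $5.3$ bits.

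\section{Discussion}
An unknown length costs about half a parameter's worth of bits, measured on the scale of the alphabet size. The reason is that only about $\sqrt m$ of the NML distributions can be told apart, and most of them have $n$ comparable to $m$.

Theorem \ref{t3} leaves an absolute additive constant undetermined, and so does Theorem \ref{t2} when $L$ stays bounded. The polynomial in Theorem \ref{t4} has high degree, so a practical rule with the same regret would be useful. We have not treated expected regret or envelope classes.

\appendices
\section{Bounds for the Tilted Distribution}
\begin{fact}\label{fg}
We have $g(0)=1$, $g(1)=4$ and $e\le g(i+1)-g(i)\le3$. The function $g$ is strictly concave. The function $\delta(i)=i+\frac12-g(i)/e$ is decreasing, with $0<\delta(i)\le C/(i+1)$.
\end{fact}
\begin{IEEEproof}
For real $x>0$,
$$g''(x)/g(x)=\ln^2(1+1/x)-\frac1{x(x+1)}<0,$$
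because the logarithmic mean exceeds the geometric mean. Also $g(x)=e(x+\frac12)+O(1/x)$ as $x\to\infty$. So $\delta$ is strictly convex and tends to zero, and all the claims follow.
\end{IEEEproof}

Put $\Lambda(n)=\min\{s(n),\,s(\infty)-s(n)\}$.

\begin{lemma}\label{mom}
The function $\sigma^2/(T^2\epsilon)$ extends to a positive continuous function on $[0,1]$, equal to $1/8$ at $T=0$. Moreover, $\E|h(N)|^3\le C\sigma^2$ and $\E N^3\le CT\epsilon^{-6}$. Consequently, with $T=T_n$,
\begin{equation}\label{orders}
\chi(n)\asymp\frac{T\epsilon^{5/2}}{\sqrt m},\quad s(n)\asymp T^2\sqrt m,\quad s(\infty)-s(n)\asymp\sqrt{m\epsilon},\quad \Lambda(n)\asymp T^2\sqrt{m\epsilon}\asymp n\chi(n).
\end{equation}
The ratios $\sigma_k/\sigma_n$ and $\chi(k)/\chi(n)$ are $\asymp1$ for $n/2\le k\le n$, and tend uniformly to $1$ as $k/n\to1$.
\end{lemma}
\begin{IEEEproof}
The bound on $\E N^3$ follows by applying $(T/\epsilon)\,d/dT$ three times to $1/\epsilon$. On $(0,1)$, the moments of $h$ are continuous, and they are positive because $g$ is not affine. It remains to examine the endpoints for $p=2,3$.

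As $T\to0$, we have $\bar g=1+3T+O(T^2)$ and $\beta=3+O(T)$. So $h(0)=O(T^2)$, $h(1)=O(T)$, $h(2)\to-1/4$, and $|h(i)|\le Ci$ for $i\ge1$. Since $q_T(2)\sim2T^2$ and $\E[N^3;N\ge3]=O(T^3)$, we get $\E|h|^p\sim2\cdot4^{-p}T^2$.

As $T\to1$, write
$$h(N)=-e\delta(N)+e\,\E\delta(N)-(\beta-e)(N-\lambda).$$
Here $q_T(i)/\epsilon\uparrow M(i)$, so $\E\delta(N)=O(\epsilon)$. Also $\beta/e=e^{-\epsilon}(2+\epsilon)/(2-\epsilon)=1+O(\epsilon^3)$. The last two terms therefore have $L^3$ norm $O(\epsilon)$, and $\E|h|^p\sim e^p\epsilon\sum_iM(i)\delta(i)^p$.

Now (\ref{orders}) follows from (\ref{scale}). The last claim holds because $\ln T_n$ and $\ln\epsilon_n$ have derivatives in $\ln n$ of absolute value at most $1$.
\end{IEEEproof}

\section{Proof of Theorem \ref{t1}}
Let $G_r$ be a gamma variable with shape $r$ and scale $1$, with $G_0=0$. By (\ref{lag}), for integers $r\ge1$ and real $u$,
\begin{equation}\label{gam}
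n!\,[z^n]\,e^{uT}(1-T)^{-r}=\E(n+u+G_{r-1})^n.
\end{equation}
In particular, $Z_n=\E(n+G_{m-1})^n$.

\subsection{The minimax regret}
The convex function $an+m\ln C_a$ is minimized when $m\lambda=n$. This gives the formula for $R_{m,n}$.

Let $\Sigma_r$ be a sum of $r$ independent variables with law $q_T$. Let $\mathrm{Poi}_y(k)$ be the Poisson mass function with mean $y$, whose maximum over $y$ is $M(k)$. By (\ref{gam}) and a change of scale in the gamma density,
\begin{equation}\label{locup}
\PP(\Sigma_r=k)=\epsilon^r\,\E\big[e^{TG_{r-1}}\mathrm{Poi}_{T(k+G_{r-1})}(k)\big]=\epsilon\,\E\,\mathrm{Poi}_{T(k+G_{r-1}/\epsilon)}(k)\le\epsilon M(k).
\end{equation}
At $T=T_n$, we also have $\PP(\Sigma_m=n)=\epsilon^mz^nZ_n/n!=M(n)2^{R^*_{m,n}-R_{m,n}}$. This proves the inequality in (a).

Substituting $G_{m-1}=mx/\epsilon$ in the integral for $Z_n$ gives
$$2^{R^*_{m,n}-R_{m,n}}=\epsilon(m-1)M(m)\int_0^\infty x^{-2}e^{m\psi(x)}\,dx,$$
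where
$$\psi(x)=\ln x-(x-1)+\frac T{\epsilon^2}\big\{\ln(1+\epsilon(x-1))-\epsilon(x-1)\big\}.$$
We have $\psi(1)=\psi'(1)=0$ and $\psi(x)\le\ln x-x+1$. Moreover,
$$\psi''(x)=-x^{-2}-T(1+\epsilon(x-1))^{-2},$$
so each derivative of $\psi$ is bounded on $[\frac12,\frac32]$ uniformly in $T$. Laplace's method therefore applies uniformly, and the integral equals $\sqrt{2\pi/(m(1+T))}\,e^{O(1/m)}$. For bounded $m$, this only asserts that the integral is $\asymp1$, which the same bounds show. Stirling's formula completes (a) and gives
\begin{equation}\label{loc}
\PP(\Sigma_m=n)=\epsilon M(n)(1+T)^{-1/2}e^{O(1/m)}\qquad(T=T_n).
\end{equation}

\subsection{Bounds for $\tau_n$}
By Fact \ref{fg}, $W_{n+1}\ge W_n+e$ and $m+en\le\mu_n\le m+3n$. Apply (\ref{cov}) with $F=W_n$ to obtain
$$d_n:=\mu_{n+1}-\mu_n-e\ge\Var_n(W_n)/\mu_n\ge0.$$
Hence
\begin{equation}\label{dn}
\tau_n\le\frac12\sqrt{\frac{d_n}{m+en}},\qquad \sum_{n=0}^{H-1}d_n\le(3-e)H.
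\end{equation}

Let $D_n=\E_n\sum_j\delta(N_j)$. Then $\mu_n=e(n+m/2-D_n)$, so $d_n=e(D_n-D_{n+1})$. We claim that
\begin{equation}\label{Dn}
D_n\le\tfrac16m\sqrt{m/n}.
\end{equation}
The values of $\lambda$ and $\bar g$, together with Taylor's formula, give
$$\sum_i\delta(i)\frac{i^iz^i}{i!}=\frac{1-\epsilon+\epsilon^2/2-e^{-\epsilon}}{\epsilon^3}=\int_0^1\frac{(1-u)^2}2e^{-u(1-T)}\,du.$$
Multiply by $m(1-T)^{-(m-1)}$ and use (\ref{gam}). With $f(y)=(n+y)^n$, and since $f(y+u)\le e^uf(y)$,
$$Z_nD_n=m\int_0^1\frac{(1-u)^2}2e^{-u}\,\E f(u+G_{m-2})\,du\le\frac m6\,\E f(G_{m-2}).$$
Integration by parts gives $\E f(G_{r-1})=\E(f-f')(G_r)$, and $(f-f')(y)=yf(y)/(n+y)$. Writing $G=G_{m-1}$, we get
$$\E f(G_{m-2})=\E\frac{Gf(G)}{n+G},\qquad \E\frac{G^2f(G)}{n+G}=(m-1)\E(f-f')(G_m)=(m-1)Z_n.$$
Since $\E[f(G)/(n+G)]\le Z_n/n$, the Cauchy--Schwarz inequality yields $\E f(G_{m-2})\le Z_n\sqrt{(m-1)/n}$. This proves (\ref{Dn}).

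Put $\omega_n=\max\{1,n/m\}^{1/4}$, and note that $eD_0=(e/2-1)m$. Summation by parts and (\ref{Dn}) give
$$\sum_{n\ge0}d_n\omega_n\le eD_0+\frac{em}6\int_1^\infty y^{-1/2}\,d(y^{1/4})=\Big(\frac e2-1+\frac e6\Big)m<0.813\,m.$$
Comparison with an integral gives
$$\sum_{n\ge1}\frac1{\omega_n(m+en)}\le\frac{\ln(1+e)+4}e<1.955.$$
By (\ref{dn}) and Cauchy--Schwarz, $\sum_{n\ge1}\tau_n\le0.64\sqrt m$. Lemma \ref{tool}(ii) now proves (c). The same argument over $n\ge H$, with $\omega_n=(n/H)^{1/4}$, gives
\begin{equation}\label{tail}
\sum_{n\ge H}\tau_n\le Cm^{3/4}H^{-1/4}\qquad(H\ge m).
\end{equation}

Finally, take $w_n=\min\{m,n\}^{-1/2}$. Summation by parts in (\ref{dn}) gives $\sum_{n<m}d_n/\sqrt{n+1}\le2(3-e)\sqrt m$. Therefore
$$\sum_{n=1}^{m-1}\frac{\tau_n}{\sqrt{n+1}}\le\frac12\Big(2(3-e)\sqrt m\cdot\frac2{\sqrt m}\Big)^{1/2}<0.54.$$
Thus $V(w)\le1+0.54+0.64<\sqrt5$, which proves (b). \hfill\IEEEQED

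\section{The Counts under NML}
Limits in this appendix are taken along arbitrary sequences of parameters, so they are uniform. For $1\le k\le n$, put $t=k/n$. Let $N\sim q_{T_n}$ and, given $N$, let $N'\sim\mathrm{Binomial}(N,t)$.

\begin{lemma}\label{dec}
If $1\le k\le n\le m^6$, then for every function $F$ with finite variance,
$$\E_n\Big(\sum_jF(N_j^k,N_j^n)-m\,\E F(N',N)\Big)^2\le Cm\Var F(N',N).$$
\end{lemma}
\begin{IEEEproof}
Take $m$ independent copies of $(N',N)$ and condition their sum to equal $(k,n)$. Since $p_n$ is exchangeable, this gives the law of the pairs $(N_j^k,N_j^n)$. Let $P_r(k',n')$ be the probability that $r$ copies sum to $(k',n')$. It is $\PP(\Sigma_r=n')$ times a binomial probability.

Put $\omega=(1+nt(1-t))^{-1/2}$. By (\ref{loc}) and Stirling's formula, $P_m(k,n)\ge c\epsilon\omega/\sqrt n$. We claim that
$$P_r(k',n')\le C\epsilon\omega/\sqrt n\qquad(r\ge m/3).$$
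For $n'\ge n/6$, this follows from (\ref{locup}) and the bound $C(1+n't(1-t))^{-1/2}$ on binomial probabilities. For $n'<n/6$, Chernoff's bound with $e^{-y}\le1-y+y^2/2$ gives
$$\PP(\Sigma_r\le r\lambda/2)\le\exp\Big(-\frac{r\lambda^2}{8\E N^2}\Big)\le e^{-mT/72},$$
because $\lambda^2/\E N^2=T/(1+2T)$. Next,
\begin{equation}\label{poly}
n/\epsilon\le C(mT)^9.
\end{equation}
Indeed, $1\le n\le4mT$ if $T\le\frac12$, while $m\le2mT$ and $\epsilon^{-2}\le2m^5$ otherwise. So $e^{-mT/72}\le C\epsilon/n$, and the claim follows.

Divide the alphabet into parts of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. By the claim, the conditional law of the pairs in either part has density at most $C$ with respect to their independent law. Bound the centered sum over each part separately.
\end{IEEEproof}

Take $F=h(N)$, for which $\sum_jh(N_j^n)=W_n-m\bar g$. Since $\mu_n\ge m+en\ge cm\bar g$, we obtain, for $n\le m^6$,
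\begin{equation}\label{point}
\E_n(W_n-m\bar g)^2\le Cm\sigma^2,\qquad \tau_n\le C\chi(n)\le C\{s(n+1)-s(n)\}.
\end{equation}
Put $Y_n=(W_n-\mu_n)/(\sigma_n\sqrt m)$. The next proof uses Bartlett's formula for conditional characteristic functions; see \cite{ja} for this method.

\begin{lemma}\label{clt}
If $\Lambda(n)\to\infty$, then $Y_n$ converges in law under $p_n$ to a standard normal variable. Moreover,
$$\mu_n\sim m\bar g,\qquad \liminf\Var_nY_n\ge1,\qquad \tau_n\sim\chi(n)/\sqrt{2\pi}.$$
\end{lemma}
\begin{IEEEproof}
By (\ref{orders}), $mT$, $m\epsilon$ and $m\sigma^2$ tend to infinity. In particular, $n\to\infty$ and $n=o(m^3)$. Put $\tilde Y=(W_n-m\bar g)/(\sigma\sqrt m)$ and
$$\varphi(u,\xi)=\E\exp\Big\{\frac{\mathrm iu\,h(N)}{\sigma\sqrt m}+\mathrm i\xi(N-\lambda)\Big\}.$$
Fourier inversion and (\ref{loc}) give, for fixed $u$,
$$\E_ne^{\mathrm iu\tilde Y}=\frac{\int_{-\pi}^\pi\varphi(u,\xi)^m\,d\xi}{2\pi\PP(\Sigma_m=n)}=\frac{1+o(1)}{\sqrt{2\pi}}\int_{|y|\le\pi\sqrt{mv}}\varphi\Big(u,\frac y{\sqrt{mv}}\Big)^m dy.$$
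The variables $h(N)$ and $N$ are uncorrelated. By Lemma \ref{mom}, their Lyapunov ratios are $O((m\sigma^2)^{-1/2})$ and $O((mT)^{-1/2})$. So the last integrand tends to $e^{-(u^2+y^2)/2}$.

To dominate it, let $\gamma=1-|\varphi(0,\xi)|$. As $\E h=0$, Cauchy--Schwarz gives $|\E[he^{\mathrm i\xi N}]|\le\sigma\sqrt{2\gamma}$. Hence
$$|\varphi(u,\xi)|\le1-\gamma+|u|\sqrt{\frac{2\gamma}m}+\frac{u^2}{2m}\le1-\frac\gamma2+\frac{3u^2}{2m}.$$
Let $l=\lfloor\epsilon^{-2}\rfloor$. Then $q_T(i)\ge cT/l$ for $0\le i\le l$. This is immediate if $l=1$, and otherwise follows from $M(i)\ge c\epsilon$ and $ez\ge e^{-C\epsilon^2}$. Thus $q_T$ has a uniform component on $\{0,\ldots,l\}$ of weight at least $cT$, and $\gamma\ge cT\min\{l^2\xi^2,1\}$ for $|\xi|\le\pi$.

Since $v\asymp Tl^2$, the integrand has modulus at most $\exp(3u^2/2-c\min\{y^2,mT\})$. The range $y^2>mT$ contributes $O(\sqrt{mv}\,e^{-cmT})$, which tends to zero by (\ref{poly}). Dominated convergence on the remaining range shows that $\tilde Y$ is asymptotically standard normal.

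By (\ref{point}), $\tilde Y$ is bounded in $L^2$. So $\E_n\tilde Y\to0$ and $\E_n|Y_n|\to\sqrt{2/\pi}$. Also $\mu_n/(m\bar g)=1+O(\chi(n))\to1$. These facts and Fatou's lemma give the remaining claims.
\end{IEEEproof}

\begin{lemma}\label{drift}
Suppose that $\Lambda(n)\to\infty$, $k<n$ and $s(n)-s(k)=O(1)$. Then, under $p_n$,
$$\frac{W_k-\mu_k}{\sigma_n\sqrt m}\ge Y_n+s(n)-s(k)-o_P(1).$$
\end{lemma}
\begin{IEEEproof}
Since $n\chi(n)\to\infty$, Lemma \ref{mom} gives $k/n\to1$. We first show that
\begin{equation}\label{inc}
\Var_n(W_n-W_k)=o(m\sigma_n^2).
\end{equation}
For each $F$ chosen below, $\sum_jF(N_j^k,N_j^n)$ is a constant plus a fixed nonzero multiple of $W_n-W_k$. By Lemma \ref{dec}, it suffices to show that $\E F^2=o(\sigma^2)$.

If $T\le\frac12$, take $F=\tilde g(N)-\tilde g(N')$ with $\tilde g(i)=1+3i-g(i)$. This function is nondecreasing, vanishes at $0$ and $1$, and is at most $3i$. Since $\PP(N'\ne N\mid N)\le(1-t)N$,
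$$\E F^2\le9(1-t)\E[N^3;N\ge2]\le C(1-t)T^2.$$
If $T>\frac12$, take $F=\delta(N')-\delta(N)$. Then $\E F^2\le\epsilon\sum_iM(i)\E[F^2\mid N=i]$. Each summand tends to zero as $t\to1$. For $t\ge\frac12$, it is at most $CM(i)/(i+1)$, because $F^2\le C/(N'+1)$ and $\E[(N'+1)^{-1}\mid N=i]\le1/(t(i+1))$. Dominated convergence gives $\E F^2=o(\epsilon)$. This proves (\ref{inc}).

Both (\ref{inc}) and Lemma \ref{clt} apply with $n$ replaced by any $l\in[k,n]$. By Cauchy--Schwarz, $\Cov_l(W_k,W_l)\ge(1-o(1))m\sigma_l^2$. Summing (\ref{cov}) gives
$$\E_nW_k-\mu_k=\sum_{l=k}^{n-1}\frac{\Cov_l(W_k,W_l)}{\mu_l}\ge(1-o(1))\,\sigma_n\sqrt m\,\{s(n)-s(k)\}.$$
Finally, (\ref{inc}) shows that $W_k-\E_nW_k=W_n-\mu_n+o_P(\sigma_n\sqrt m)$.
\end{IEEEproof}

Distant lengths are separated by the number $O_k$ of symbols that do not occur among the first $k$.

\begin{lemma}\label{sep}
For each $K\ge1$, there are sets $\mathcal E_k\subset\A^k$ with the following property. Let $n\le m^6$ and $\eta>0$. Let $\mathcal K$ be a set of lengths whose values $s(k)$ lie in $[K,s(n)-K]$ and are at least $\eta$ apart. Then
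$$p_n(\mathcal E_n^c)+\sum_{k\in\mathcal K}p_n(\mathcal E_k)\le C\Big(\frac1{K^2}+\frac1{\eta K}\Big).$$
\end{lemma}
\begin{IEEEproof}
Fix $k\le n$ and let $\pi_0=\PP(N'=0)$. By (\ref{lag}), $\pi_0=\epsilon_n/(1-T')$, where $T'\in[0,T_n]$ solves $T'e^{-T'}=(1-t)T_ne^{-T_n}$. Put
$$y=\frac1{\pi_0}-1=\frac{T_n-T'}{\epsilon_n},\qquad y_0=\frac{T_k}{\epsilon_k}.$$
Direct integration gives
$$\int_0^y(1+u)e^{\epsilon_nu}\,du=\frac{T_n-T'e^{T_n-T'}}{\epsilon_n^2}=\frac km=\int_0^{y_0}(1+u)e^{\epsilon_ku}\,du.$$
So $y\ge y_0$. Also $y+y^2/2\le k/m=y_0(1+y_0)$, whence $(1+y)^2\le2(1+y_0)^2$. Subtracting the integrals and using $\epsilon_ny\le1$, we get
$$e(1+y)(y-y_0)\ge(\epsilon_k-\epsilon_n)\int_0^{y_0}u(1+u)\,du\ge\tfrac13(T_n-T_k)y_0^2(1+y_0).$$
Therefore
\begin{equation}\label{gap}
\epsilon_k-\pi_0=\frac{y-y_0}{(1+y)(1+y_0)}\ge\frac{T_k^2(T_n-T_k)}{6e}.
\end{equation}

Put $\nu_k=T_k\sqrt{m\epsilon_k}$. Lemma \ref{dec} gives
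\begin{equation}\label{ovar}
\E_n(O_k-m\pi_0)^2\le C\nu_k^2.
\end{equation}
Indeed, if $T_k\ge\frac12$, take $F=\mathbf 1\{N'=0\}$, whose variance is at most $\pi_0\le\epsilon_k$. Otherwise take $F=(N'-1)_+$. Its sum over the symbols is $O_k-m+k$, and
$$\E F^2\le\E N'(N'-1)=(4-T_n)(k/m)^2\le64T_k^2.$$

Let $\Delta=\min\{s(k),s(n)-s(k)\}$. We claim that $m(\epsilon_k-\pi_0)\ge c_1\Delta\nu_k$ for an absolute $c_1>0$. By (\ref{gap}), it suffices to show that $\sqrt m\,T_k(T_n-T_k)/\sqrt{\epsilon_k}\ge c\Delta$. If $T_n\ge2T_k$, the left side is at least $\sqrt m\,T_k^2\ge cs(k)$. If $T_n<2T_k$, then (\ref{scale}) and Lemma \ref{mom} give
$$s(n)-s(k)\le C\sqrt m\,T_n(\sqrt{\epsilon_k}-\sqrt{\epsilon_n})\le C\sqrt m\,T_k(T_n-T_k)/\sqrt{\epsilon_k}.$$
This proves the claim.

Define $\mathcal E_k=\{O_k\ge m\epsilon_k-c_1K\nu_k/2\}$. Chebyshev's inequality and (\ref{ovar}) give $p_n(\mathcal E_n^c)\le C/K^2$. When $\Delta\ge K$, they give
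$$p_n(\mathcal E_k)\le C/\Delta^2\le Cs(k)^{-2}+C(s(n)-s(k))^{-2}.$$
Sum over $k\in\mathcal K$.
\end{IEEEproof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}
\begin{IEEEproof}[Proof of Theorem \ref{t3}]
Put $w_n=2^{-r_n}$ and $\bar w_b=\sup_{n\in\mathcal B_b}w_n$. We must show that $V(w)\asymp\sum_b\bar w_b$. Lemma \ref{tool}(ii), (\ref{point}) and (\ref{tail}) give $V(\mathbf 1_{\mathcal B_b})\le C$. The upper bound follows by subadditivity.

For the lower bound, fix an integer $K$ so large that the bound in Lemma \ref{sep}, with $\eta=K$, is at most $\frac12$. Set aside the blocks with $b<K$ and those containing a length above $m^6$. By (\ref{orders}), there are at most $C$ of them. Each has $\bar w_b\le V(w)$.

In every other nonempty block, choose a length maximizing $w_n$. Divide these lengths into classes according to $b$ modulo $K+1$. For $n$ in a given class, let $\mathcal F_n$ consist of the strings in $\mathcal E_n$ that have no prefix in $\mathcal E_k$ for a smaller $k$ of that class. Lemma \ref{sep} gives $p_n(\mathcal F_n)\ge\frac12$. By Lemma \ref{tool}(i), the weights in the class sum to at most $2V(w)$. Add over the $K+1$ classes.
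\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t2}]
Since $\chi\le C/\sqrt m$, the number of blocks meeting $I$ is $\asymp1+L$. So the first assertion follows from Theorem \ref{t3}. Now let $L\to\infty$. Then $m\to\infty$ and $\sup\chi\to0$.

For the upper bound, (\ref{point}) and (\ref{tail}) show that the lengths with $\Lambda(n)\le\sqrt L$ contribute $O(\sqrt L)$ to $\sum\tau_n$. For the other lengths, Lemma \ref{clt} gives $\tau_n\sim\{s(n+1)-s(n)\}/\sqrt{2\pi}$. Lemma \ref{tool}(ii) yields $V(\mathbf 1_I)\le(1+o(1))L/\sqrt{2\pi}$.

For the lower bound, fix $0<\eta<1$ and $K\ge1$. For $0\le j\le(L-2\sqrt L)/\eta$, let $k_j$ be the least integer with
$$s(k_j)\ge s(n_1)+\sqrt L+j\eta.$$
These lengths lie in $I$, and $\min_j\Lambda(k_j)\to\infty$. Their consecutive $s$-values differ by $\eta+o(1)$. Stop a string at the first $k_j$ at which it belongs to $\mathcal E_{k_j}$ and satisfies $W_{k_j}\le\mu_{k_j}$. The stopped strings form a prefix-free family.

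We bound from below the probability of stopping at $n=k_j$ under $p_n$. Fix $0<\zeta<\eta$ and consider the event $-\eta+\zeta<Y_n\le0$. The number of earlier grid points $k$ with $s(n)-s(k)<K$ is bounded. By Lemma \ref{drift}, on this event all of them have $W_k>\mu_k$, apart from a set of probability $o(1)$.

By Lemma \ref{sep}, outside a set of probability at most $C/(\eta K)$, the string lies in $\mathcal E_n$ and in none of the $\mathcal E_k$ at the remaining earlier grid points. Let $\Phi$ be the standard normal distribution function. By Lemma \ref{clt}, the probability of stopping at $n$ is at least
$$\Phi(0)-\Phi(-\eta+\zeta)-\frac C{\eta K}-o(1),$$
uniformly in $j$. There are $(1+o(1))L/\eta$ grid points. Apply Lemma \ref{tool}(i), and then let $\zeta\to0$ and $K\to\infty$. This gives
$$\liminf\frac{V(\mathbf 1_I)}L\ge\frac{\Phi(0)-\Phi(-\eta)}\eta.$$
The right side tends to $1/\sqrt{2\pi}$ as $\eta\to0$. For the last assertion, use $s(\infty)-s(1)=\kappa\sqrt{2\pi m}-o(1)$.
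\end{IEEEproof}

\section{Proof of Theorem \ref{t4}}
\subsection{Lengths up to $m^6$}
Fix $\zeta>0$, and let $Z$ be standard normal. The function $((-y)_+-\zeta y^2)_+$ is continuous with compact support. Extend it periodically with a large period, and approximate the extension uniformly from above by a trigonometric polynomial $\theta$. In this way we obtain
$$\Psi(y):=\zeta y^2+\theta(y)\ge(-y)_+,\qquad \E\theta(Z)\le1/\sqrt{2\pi}+2\zeta.$$

Define $Q_1$ by (\ref{U}) with $w=\mathbf 1_{[1,H]}$, $H=m^6$, $f_H=p_H$, and
$$f_n=p_n\frac{\sigma_n\sqrt m}{\mu_n}\Psi(Y_n)\ge(p_n-p_{n+1})_+\qquad(1\le n<H).$$
By (\ref{point}), the mass of $f_n$ is at most $C_\zeta\chi(n)$. By Lemma \ref{clt}, it is at most $(1/\sqrt{2\pi}+C\zeta+o(1))\chi(n)$ as $\Lambda(n)\to\infty$. Summing as in Appendix D gives
$$U(\emptyset)\le(1+C\zeta+o(1))\kappa\sqrt m,\qquad p_n\le U(\emptyset)Q_1\quad(n\le H).$$

Suppose that $x$ has length $k$ and counts $N_j$. The sum of $Z_np_n(y)e^{\xi W_n(y)}$ over the extensions $y$ of $x$ to length $n$ equals
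$$(n-k)!\,[z^{n-k}]\prod_{j=1}^m\sum_{i\ge0}(N_j+i)^{N_j+i}e^{\xi g(N_j+i)}\frac{z^i}{i!}.$$
For each $n\le H$, computing $U(x)$ requires this expression at a fixed number of imaginary values of $\xi$, and its Taylor coefficients up to order two at $\xi=0$. Multiplication of series truncated at degree $H$ gives these, and the $Z_n$ and $\mu_n$, in $m^{O(1)}$ operations. The argument is unchanged if $\sigma_n$ is computed with relative error $o(1)$. Polynomially many terms of its series suffice, since $q_T(i)\le e^{-i\epsilon^2/2}$ and $\epsilon\ge cm^{-5/2}$.

\subsection{Lengths above $m^6$}
We follow the idea of \cite{xb} of adding prior mass near the boundary of the simplex. Let $J$ be the Dirichlet$(\frac12,\ldots,\frac12)$ mixture, and put $\phi(i)=\sqrt{2\pi}\,i^ie^{-i}/\Gamma(i+\frac12)$. We have $\phi(i)\to1$ and
$$\phi(i+1)/\phi(i)=1-\delta(i)/(i+\tfrac12).$$
Hence $1\le\phi(i)\le1+C/(i+1)$. Since $p_n$ is proportional to $J\prod_j\phi(N_j)$ and the product is at least $1$, it follows that $p_n\le J\prod_j\phi(N_j)$.

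For $S\subset\A$, let $J_S$ be the Dirichlet mixture whose parameters on $S$ are lowered to $\frac14$. Then
$$\frac{J_S}J=\frac{\Gamma(\frac m2-\frac{|S|}4)\,\Gamma(n+\frac m2)}{\Gamma(\frac m2)\,\Gamma(n+\frac m2-\frac{|S|}4)}\prod_{j\in S}\frac{\Gamma(\frac12)\Gamma(N_j+\frac14)}{\Gamma(\frac14)\Gamma(N_j+\frac12)}\ge\prod_{j\in S}c\Big(\frac n{m(N_j+1)}\Big)^{1/4}.$$
Here we took $m\ge4$ and used $(\ln\Gamma)'(y)\le\ln y$ for $y>0$ and $(\ln\Gamma)'(y)\ge\ln(y-1)$ for $y>1$.

Let $Q_2$ be the average of $J_S$ when each symbol belongs to $S$ independently with probability $1/m$. For $n\ge m^6$ and large $m$,
$$\frac{Q_2}J\ge\Big(1-\frac1m\Big)^m\prod_j\Big(1+\frac{cm^{1/4}}{N_j+1}\Big)\ge\frac14\prod_j\phi(N_j).$$
So $p_n\le4Q_2$. The gamma ratios can be updated recursively, and grouping the sets $S$ by size reduces $Q_2(x)$ to $m+1$ elementary symmetric polynomials. This takes $O(m^2)$ operations.

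Mix $Q_1$ and $Q_2$ with weights proportional to $U(\emptyset)$ and $4$. The resulting strategy has $\rho_n\le\log(U(\emptyset)+4)$ for every $n$. Choosing $\zeta$ small enough completes the proof. \hfill\IEEEQED

\end{document}
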